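\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Csum}{C_{\mathrm{sum}}}

\title{Sum capacity and capacity region of Poisson interference channels with weak cross links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optical links with photon-counting receivers that leak light into one another form a Poisson interference channel. Exact capacity results for this model have been confined to strong interference and to the sum rate of one-sided channels. We treat weak mutual interference between any number of users, in continuous time and under peak constraints. We first show that on-off keying, with each receiver treating interference as noise, attains the sum capacity under explicit conditions which allow the dark current to vanish. In a regular network it is enough that the total cross gain be at most one tenth of the direct gain, whatever the dark current and the number of users. We then determine the whole capacity region. For direct gains of order $a$, dark currents of order $d$, and comparable cross gains below a constant multiple of $\min(\sqrt{ad},a^2/d)$, it is obtained by varying the duty cycles, without rate splitting or time sharing. The interference may thus exceed the dark current by an arbitrarily large factor, and the order $\sqrt{ad}$ cannot be improved. The converse hands each receiver a second Poisson process which, superposed on its observation, cancels the fluctuations of the interference.
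\end{abstract}

\section{Introduction}

The Poisson channel is the standard model for optical communication with direct detection. Its capacity was computed by Kabanov \cite{Kabanov} and Davis \cite{Davis}, and its reliability function by Wyner \cite{Wyner}. When several links operate side by side, in free space, in a room or in neighbouring fibres, each detector also counts photons that were meant for the others. A receiver may simply regard these photons as additional dark current. They are produced by codewords, however, and one might hope to do better by decoding part of them or by shaping the codebooks. This paper proves that nothing can be gained in this way when the cross links are weak.

\paragraph*{The Poisson interference channel}
There are $K\geq2$ transmitter--receiver pairs. The messages $W_1,\dots,W_K$ are independent and uniform on finite sets. Transmitter $k$ maps $W_k$ to a measurable waveform $x_k:[0,T]\to[0,1]$. Receiver $k$ must recover $W_k$ from a Poisson process $Y_k$ on $[0,T]$ with intensity $\mu_k(x_1(t),\dots,x_K(t))$, where
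\[
\mu_k(x)=d_k+a_kx_k+\sum_{j\neq k}b_{kj}x_j .
\]
Here $a_k>0$ is the direct gain, the $b_{kj}\geq0$ are the cross gains and $d_k\geq0$ is the dark current. The capacity region $\calC$ is the closure of the set of rate vectors, in nats per unit time, at which the average error probabilities can be made to vanish as $T\to\infty$. The sum capacity is $\Csum=\max_{R\in\calC}\sum_kR_k$.

\paragraph*{Treating interference as noise}
Suppose that transmitter $k$ switches very quickly between $0$ and $1$, with duty cycle $p_k$. To a receiver that ignores the other codebooks, the dark current appears to be
\[
D_k=d_k+\sum_{j\neq k}b_{kj}p_j .
\]
With $\varphi(y)=y\log y$, the resulting rate of user $k$ is
\begin{equation}\label{defr}
r_k(p)=p_k\varphi(D_k+a_k)+(1-p_k)\varphi(D_k)-\varphi(D_k+a_kp_k).
\end{equation}
We write $r=(r_1,\dots,r_K)$ and
\[
\calR=\bigcup_{p\in[0,1]^K}\ \prod_{k=1}^K[0,r_k(p)] .
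\]
The question is whether $\calR$ reaches the sum capacity and, more ambitiously, whether $\calR=\calC$.

\paragraph*{Multiuser Poisson channels}
Lapidoth and Shamai \cite{LapidothShamai} solved the two-user Poisson multiple-access channel, and Kim, Nachman and El Gamal \cite{KNE} solved the Poisson broadcast channel for most values of its parameters. The interference channel was studied by Lai, Liang and Shamai \cite{LLS}. They found the capacity region under strong interference, and the sum capacity of the Z-channel, in which one of the two cross gains is zero, when the other one is small enough or large enough. For the remaining channels they gave inner and outer bounds. As far as we know, the sum capacity under weak two-sided interference has remained open, as has the capacity region under weak interference, even for the Z-channel.

\paragraph*{Related results for other interference channels}
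Apart from strong interference \cite{CostaElGamal,HK,Sato} and some classes with a special structure, few capacity regions of interference channels are known; see \cite[Chapter 6]{ElGamalKim}. The inner bound of Han and Kobayashi \cite{HK} is not always tight \cite{NXY}. For Gaussian channels, Shang, Kramer and Chen \cite{SKC}, Motahari and Khandani \cite{MK}, and Annapureddy and Veeravalli \cite{AV} discovered a \emph{noisy interference} regime, in which treating interference as noise attains the sum capacity. Geng, Naderializadeh, Avestimehr and Jafar \cite{GNAJ} showed that, with power control, it comes within a constant gap of the whole Gaussian capacity region as soon as each signal-to-noise ratio exceeds the product of the largest incoming and outgoing interference-to-noise ratios.

For finite alphabets, Liu, Nair and Xia \cite{LNX} studied a class of channels with very weak interference. Very recently, Qu, Fan, Chen, Wang and Dong \cite{Qu} proved that treating interference as noise attains the sum capacity in an explicit neighbourhood of every $K$-user product of strictly positive channels of full row rank. A limit of such results might give the Poisson sum capacity when the cross gains are small compared with a positive dark current. Our results go beyond that situation: the dark current may be absent or much weaker than the interference, and we obtain capacity regions as well as sum rates.

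\paragraph*{Our contribution}
We prove three kinds of statements.
\begin{itemize}
\item The Poisson interference channel has a noisy interference regime. It is described by explicit inequalities, whose constants do not depend on $K$, and it includes channels without dark current (Propositions \ref{regular} and \ref{general}).
\item The equality $\calC=\calR$ holds for any number of users, for comparable cross gains up to the order $\min(\sqrt{ad},a^2/d)$ (Proposition \ref{region}).
\item The order $\sqrt{ad}$ is the right one for this equality (Proposition \ref{sharp}).
\end{itemize}
As in \cite{AV,MK,SKC}, the converse gives the receivers side information that is useless under the optimal inputs. Our choice of side information is specific to point processes. Receiver $k$ is given an extra Poisson process whose intensity is a constant \emph{minus} the interference. Under fast on-off keying this process looks homogeneous. Under any code, its superposition with $Y_k$ is free of interference. We compare what receiver $k$ gains from structure in the other codebooks with what this structure costs at the other superpositions. The comparison uses the slotting of Wyner \cite{Wyner}, the telescoping argument behind the identity of Csisz\'ar and K\"orner \cite{CK}, and an inequality of Shearer type for relative entropy (see \cite{MT}). To reach the whole region, we also use the fact that a user with a very small weight is best kept silent, so that its weight can be increased for free.

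\paragraph*{Organisation of the paper}
Section \ref{Sec:sum} deals with the sum capacity and Section \ref{Sec:region} with the capacity region. The propositions stated there are proved in Section \ref{Sec:proofs}. The converse on which they rest is established in Section \ref{Sec:key}, together with some elementary estimates.

\paragraph*{Notation}
Logarithms are natural, $v^+=\max(v,0)$, $\KL$ is the relative entropy and $\Ber(q)$ is the Bernoulli law with mean $q$. We set $b_{kk}=0$ and $B_k=\sum_jb_{kj}$. Multiplying all gains and dark currents by the same constant multiplies $\calC$ and $\calR$ by this constant, since it amounts to changing the unit of time.

\section{Sum capacity with an arbitrary dark current}\label{Sec:sum}

The direct part of all our results is classical (see \cite{Wyner,LLS}), and we record it for completeness.

\begin{proposition}[Inner bound]\label{inner}
For every Poisson interference channel, $\calR\subset\calC$.
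\end{proposition}

\subsection{Regular networks}

Call a network \emph{regular with parameters $(a,B,d)$} if $a_k=a$ and $d_k=d$ for all $k$, and if every row and every column of the matrix $(b_{kj})$ has sum $B$. Examples are the symmetric two-user channel, the fully symmetric $K$-user channel, and translation-invariant networks on a ring or a torus.

\begin{proposition}[Sum capacity of regular networks]\label{regular}
Let $K\geq2$, $d\geq0$ and $0<B\leq a/10$. For every regular network with parameters $(a,B,d)$,
\[
\Csum=K\max_{0\leq q\leq1}\Big\{q\,\varphi(d+Bq+a)+(1-q)\,\varphi(d+Bq)-\varphi\big(d+(a+B)q\big)\Big\}.
\]
\end{proposition}

\emph{Comments.} The condition does not involve $d$. When $d=0$, every photon counted by a receiver while its own transmitter is off comes from an interferer, and yet these photons are best treated as noise. For two users with $a=1$, $B=1/10$ and $d=0$, the formula gives about $0.607$, against $2/e\approx0.736$ for two isolated links.

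\subsection{Arbitrary networks}

We now drop all symmetry. Assume that $N_k=d_k+B_k$ is positive for every $k$, and put
\[
A_k=\frac{a_k^2}{a_k+N_k},\qquad
\ell_k=\frac{B_k}{N_k}+\log\Big(1+\frac{4a_k}{N_k}\Big).
\]

\begin{proposition}[Sum capacity of arbitrary networks]\label{general}
If
\begin{equation}\label{condgeneral}
B_j\ell_j+\sum_kb_{kj}\ell_k\leq\frac{A_j}{20}\qquad\text{for every }j,
\end{equation}
then $\Csum=\max_{p\in[0,1]^K}\sum_kr_k(p)$.
\end{proposition}

\emph{Comments.} The quantity $A_j$ has the order of the capacity of link $j$ under the noise level $N_j$. The two terms on the left of \eqref{condgeneral} measure the interference that this link receives and the interference that it causes. The condition is local, so it applies to networks of any size and any topology.

\section{Capacity region with a positive dark current}\label{Sec:region}

\subsection{Optimality of duty cycle control}

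Let $\kappa\geq1$ and $a,d>0$. Call a network \emph{$\kappa$-balanced around $(a,d)$} if all the ratios $a_k/a$ and $d_k/d$ lie in $[1/\kappa,\kappa]$, and if
\[
b_{kj}\leq\kappa\, b_{kj'}\quad(j,j'\neq k),\qquad\qquad b_{kj}\leq\kappa\, b_{k'j}\quad(k,k'\neq j).
\]
For two users the displayed conditions always hold. The two cross gains are then unrelated, and one of them may be zero.

\begin{proposition}[Capacity region]\label{region}
For all $K\geq2$ and $\kappa\geq1$ there exists $\eta(K,\kappa)>0$ with the following property. If $a,d>0$, if a $K$-user network is $\kappa$-balanced around $(a,d)$, and if
\[
\max_{k,j}b_{kj}\leq\eta(K,\kappa)\,\min\Big(\sqrt{ad},\ \frac{a^2}{d}\Big),
\]
then $\calC=\calR$. In particular, $\calR$ is convex.
\end{proposition}

\emph{Comments.} The constant $\eta(K,\kappa)$ does not depend on the signal-to-noise ratio $a/d$. Let $b$ be the largest cross gain. For $a\geq d$ the condition reads $(b/d)^2\leq\eta^2\,a/d$. It is therefore met when $b/d=(a/d)^\alpha$ with any fixed $\alpha<1/2$ and $a/d$ is large enough. The same exponent $1/2$ appears in the Gaussian result of \cite{GNAJ}, where the conclusion holds up to a constant gap. Here the conclusion is exact along the entire boundary, corner points included.

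\subsection{Order of the threshold}

\begin{proposition}[Failure at the order $\sqrt{ad}$]\label{sharp}
Let $K=2$, $a_1=a_2=a$, $d_1=d_2=d>0$ and $b_{12}=b_{21}=3\sqrt{ad}$. If $a/d$ is large enough, then $\calR$ is not convex, and so $\calR\neq\calC$.
\end{proposition}

\subsection{Summary and discussion}

For the symmetric two-user channel with direct gain $a$, cross gain $b$ and dark current $d$, our results read as follows.

\begin{center}
\begin{tabular}{lll}
\hline
Cross gain & Dark current & Conclusion\\
\hline
$b\leq\eta(2,1)\min(\sqrt{ad},a^2/d)$ & $d>0$ & $\calC=\calR$\\
$b=3\sqrt{ad}$ & $d/a$ positive and small & $\calC\neq\calR$\\
$b\leq a/10$ & $d\geq0$ & $\calR$ attains $\Csum$\\
\hline
\end{tabular}
\end{center}

At high signal-to-noise ratio there are thus two scales. Duty cycle control alone gives the whole region up to the order $\sqrt{ad}$, and it gives the sum capacity up to the order $a$. We have not optimised the constants, we do not evaluate $\eta(K,\kappa)$, and we do not claim that the order $a^2/d$ is optimal when $a<d$. We do not know whether $\calC$ is the convex hull of $\calR$ between the two scales. Cross gains that are neither weak in our sense nor strong in the sense of \cite{LLS} are not covered.

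\section{Proofs of the main results}\label{Sec:proofs}

\subsection*{Notation}

For $y\geq0$ and $m>0$, let $\delta(y,m)=y\log(y/m)-y+m$. Given $p\in[0,1]^K$ such that all the $D_k$ are positive, set
\begin{gather*}
m_k=D_k+a_kp_k,\qquad L_k=\log(1+a_k/D_k),\\
\rho_k=\delta(D_k+a_k,m_k)-\delta(D_k,m_k),\qquad g_k=\log(m_k/D_k)-p_kL_k .
\end{gather*}
From \eqref{defr} one has $r_k=p_k\delta(D_k+a_k,m_k)+(1-p_k)\delta(D_k,m_k)$, $\partial r_k/\partial p_k=\rho_k$, and $\partial r_k/\partial p_j=-g_kb_{kj}$ for $j\neq k$. We say that $p$ is \emph{stationary} for $\lambda\in[0,\infty)^K$ if the gradient of $\lambda\cdot r$ vanishes at $p$, that is,
\begin{equation}\label{stat}
\lambda_j\rho_j=\sum_k\lambda_kg_kb_{kj}\qquad\text{for every }j .
\end{equation}
Let $\calU=\prod_j[-p_j,1-p_j]$ and $\Delta_k(u)=\sum_jb_{kj}u_j$. Given positive numbers $\gamma_k\geq B_k$, put $M_k=m_k+\gamma_k$ and
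\[
\pi_k(v)=\delta(D_k+v,D_k)+\delta(\gamma_k-v,\gamma_k),\qquad
\psi_k(v)=\delta(M_k+a_kv,M_k).
\]
Each converse consists in finding numbers $\theta_{kj}\in[0,1]$ and $w_{kj}\geq0$, equal to zero for $j=k$, such that for all $j$, all $k$ and all $u\in\calU$,
\begin{gather}
\sigma_j:=\lambda_j-\sum_k\lambda_k\theta_{kj}\geq0,\label{C1}\\
\pi_k(\Delta_k(u))+\sum_jw_{kj}u_j^2\leq\sum_j\theta_{kj}\psi_j(u_j),\label{C2}\\
\Gamma(u):=\sum_j\sigma_j\psi_j(u_j)+\sum_{k,j}\lambda_kw_{kj}u_j^2-\sum_k\lambda_kL_ku_k\Delta_k(u)\geq0 .\label{C3}
\end{gather}
Indeed, Lemma \ref{converse} shows that \eqref{stat}--\eqref{C3} imply $\lambda\cdot R\leq\lambda\cdot r(p)$ for all $R\in\calC$. The estimates that we need on $\delta$, $\rho_k$ and $g_k$ are collected in Lemmas \ref{delta} and \ref{slopes}.

\subsection{Proof of Proposition \ref{inner}}

Cut time into slots of length $h$. Let each transmitter hold the value $0$ or $1$ on each slot, and let each receiver record whether the slot contains a point. This gives a discrete memoryless interference channel, in which output $k$ equals $1$ with probability $1-e^{-h\mu_k(x)}$. Random coding with independent $\Ber(p_k)$ letters and single-user decoding achieves, for all $k$ simultaneously, the mutual information between input $k$ and output $k$ in each slot \cite[Chapter 6]{ElGamalKim}. Given $x_k$ alone, output $k$ equals $1$ with probability $h(D_k+a_kx_k)+O(h^2)$. This mutual information is therefore $hr_k(p)+o(h)$. Divide by $h$ and let $h\to0$. \qed

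\subsection{Proof of Proposition \ref{regular}}

Assume that $a=1$, and take $\lambda=(1,\dots,1)$ and $p=(q,\dots,q)$. All users then share the same $D=d+Bq$, $L$, $\rho$ and $g$, and \eqref{stat} becomes $\rho=Bg$.

\medskip
\emph{$(i)$ A stationary point.} By Lemma \ref{slopes}, $\rho<0\leq Bg$ at $q=1/2$. At $q=1/4$, put $z=1/(4D)\leq1/B$. The same lemma gives $\rho\geq z/(3+4z)$ and $g\leq\frac34\log(1+z)$, whence
\[
\frac{Bg}{\rho}\leq\frac{3B}{4}\big(3+4\log(1+1/B)\big)\leq\frac{3}{40}(3+4\log11)<1 .
\]
Here and below we use that $y\mapsto y\log(1+c/y)$ is increasing for $c>0$. By continuity there is $q\in(1/4,1/2)$ such that $\rho=Bg$. We fix this $q$.

\medskip
\emph{$(ii)$ A one-dimensional inequality.} Take $\gamma_k=\gamma=D/4+1/8$, which exceeds $B$. We claim that
\begin{equation}\label{onedim}
\pi(Bv)+LBv^2\leq\psi(v)\qquad\text{for }-q\leq v\leq1-q .
\end{equation}
Let $\nu=11/24+2q/3\in[5/8,19/24]$. Since $M=5D/4+q+1/8$, Lemma \ref{delta}$(ii)$ gives $\psi(v)\geq v^2/(2N)$, where
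\[
N=5D/4+\nu\ \text{ if }v>0,\qquad N=5D/4+q+1/8\ \text{ if }v<0 .
\]
In both cases $N\leq5D/4+\nu$.

For $c\geq1/2$ the function $D\mapsto(D+c)\log(1+1/D)$ is nonincreasing, because $\log(1+1/D)\leq(D+1/2)/(D(D+1))$. We apply this with $c=4\nu/5$ and $D\geq Bq$, and then use $B\leq1/10$ and $1/4\leq q\leq1/2$:
\[
2NLB\leq2B\Big(\frac{5Bq}{4}+\nu\Big)\log\Big(1+\frac1{Bq}\Big)
\leq\frac{11+19q}{120}\log\Big(1+\frac{10}{q}\Big)
\leq\frac{11\log41+9.5\log21}{120}.
\]
The last number is below $0.582$. Next, $N/\gamma\leq8\nu\leq19/3$, so that $B^2N/\gamma<0.064$. By Lemma \ref{delta}$(ii)$ and $D\geq Bq$,
\begin{align*}
\frac{2N\pi(Bv)}{v^2}&\leq\frac{B^2N}{D}+\frac{2B^2N}{\gamma}\leq\frac54B^2+\frac{B\nu}{q}+0.128<0.391&&\text{if }v>0,\\
\frac{2N\pi(Bv)}{v^2}&\leq\frac{2B^2N}{D}+\frac{B^2N}{\gamma}\leq\frac52B^2+2B\,\frac{q+1/8}{q}+0.064<0.391&&\text{if }v<0,
\end{align*}
since $\nu/q\leq5/2$ and $(q+1/8)/q\leq3/2$. As $0.582+0.391<1$, \eqref{onedim} follows.

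\medskip
\emph{$(iii)$ Conclusion.} Let $\theta_{kj}=b_{kj}/B$ and $w_{kj}=Lb_{kj}$. Then $\sigma_j=0$. By convexity, $\pi(\Delta_k(u))\leq\sum_j\theta_{kj}\pi(Bu_j)$, so \eqref{onedim} gives \eqref{C2}. Condition \eqref{C3} follows from $\sum_{k,j}b_{kj}u_ku_j\leq B\sum_ju_j^2$. Lemma \ref{converse} yields $\Csum\leq Kr_1(q,\dots,q)$, and Proposition \ref{inner} yields $\Csum\geq Kr_1(q',\dots,q')$ for every $q'\in[0,1]$. \qed

\subsection{Proof of Proposition \ref{general}}

Take $\lambda=(1,\dots,1)$ and write $\beta_k=B_k/N_k$. On the box $[1/4,1/2]^K$ one has $N_k/4\leq D_k\leq N_k$, hence $0\leq g_k\leq L_k\leq\ell_k-\beta_k$. By Lemma \ref{slopes}, the partial derivative $\rho_j-\sum_kg_kb_{kj}$ of $\sum_kr_k$ is negative where $p_j=1/2$. Where $p_j=1/4$ it is at least $A_j/12-A_j/20>0$, by \eqref{condgeneral}. A maximiser $p$ of $\sum_kr_k$ on the box is therefore interior, and so it is stationary.

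Take $\gamma_k=N_k$. Lemma \ref{delta}$(ii)$ and the Cauchy--Schwarz inequality give, for $u\in\calU$,
\[
\pi_k(\Delta_k(u))\leq\frac{5\Delta_k(u)^2}{N_k}\leq5\beta_k\sum_jb_{kj}u_j^2,
\qquad
\psi_j(u_j)\geq\frac{a_j^2u_j^2}{2(2N_j+a_j)}\geq\frac{A_j}{4}u_j^2 .
\]
Thus \eqref{C2} holds with $w_{kj}=0$ and $\theta_{kj}=20\beta_kb_{kj}/A_j$. By \eqref{condgeneral}, $\sum_k\theta_{kj}\leq1$, which gives $\theta_{kj}\leq1$ and \eqref{C1}. By \eqref{condgeneral} again,
\[
\sigma_j\frac{A_j}{4}=\frac{A_j}{4}-5\sum_k\beta_kb_{kj}\geq5B_jL_j+5\sum_kb_{kj}L_k .
\]
Since $\sum_kL_ku_k\Delta_k(u)\leq\frac12\sum_j\big(B_jL_j+\sum_kb_{kj}L_k\big)u_j^2$, condition \eqref{C3} holds as well. Lemma \ref{converse} and Proposition \ref{inner} complete the proof. \qed

\subsection{Proof of Proposition \ref{region}}

Assume that $d=1$, and let $b=\max_{k,j}b_{kj}$.

\medskip
\emph{$(i)$ Raising the weights of silent users.} Let $\lambda^\circ\in(0,\infty)^K$, and let $p$ maximise $\lambda^\circ\cdot r$ on $[0,1]^K$. The $j$th partial derivative at $p$ is $\lambda_j^\circ\rho_j-\sum_k\lambda^\circ_kg_kb_{kj}$.

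If $p_j>0$, this derivative is nonnegative. Then $\rho_j\geq0$, so $p_j<1/2$ by Lemma \ref{slopes}, and the derivative vanishes. We set $\lambda_j=\lambda_j^\circ$. If $p_j=0$, the derivative is nonpositive and $\rho_j>0$. We set $\lambda_j=\rho_j^{-1}\sum_k\lambda_k^\circ g_kb_{kj}\geq\lambda_j^\circ$.

A user with $p_j=0$ has $g_j=0$ and $r_j(p)=0$. Hence $p$ is stationary for $\lambda$, and
\begin{equation}\label{raise}
\lambda\geq\lambda^\circ,\qquad\lambda\cdot r(p)=\lambda^\circ\cdot r(p).
\end{equation}
After scaling the weights and relabelling the users, we may assume that $\lambda_1=\max_k\lambda_k=1$.

Take $\gamma_k=d_k+B_k$ and $w_{kj}=0$. We shall prove that, if $\eta(K,\kappa)$ is small enough, there are $\theta_{kj}\in[0,1]$ satisfying \eqref{C2} and
\begin{gather}
\sum_k\lambda_k\theta_{kj}\leq0.92\,\lambda_j\qquad\text{for every }j,\label{R1}\\
\sum_k\lambda_kL_k|u_k\Delta_k(u)|\leq0.01\sum_j\lambda_j\psi_j(u_j)\qquad\text{for every }u\in\calU.\label{R2}
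\end{gather}
If this were false, there would be a sequence of counterexamples, with $K$ and $\kappa$ fixed, along which $b=o(\min(\sqrt a,a^2))$. Passing to a subsequence, either $a$ is bounded or $a\to\infty$. We show that in both cases the desired properties hold eventually. The symbols $o$, $O$, $\lesssim$ and $\asymp$ refer to this sequence.

Put $A=a^2/(1+a)$. Since $b=o(a)$, we have $D_j\leq M_j\lesssim1+a$. Lemma \ref{delta}$(ii)$ gives $\psi_j(u_j)\gtrsim Au_j^2$. As $2\sqrt{\lambda_k\lambda_j}\,|u_ku_j|\leq\lambda_ku_k^2+\lambda_ju_j^2$ and $\lambda_k\leq1$, property \eqref{R2} will follow from
\begin{equation}\label{R2bis}
\frac{L_kb_{kj}}{A\sqrt{\lambda_j}}\to0\qquad\text{for all }k\neq j .
\end{equation}
Call user $k$ \emph{heavy} if $p_k\geq1/4$, and \emph{light} otherwise. A light user has $\rho_k\gtrsim A$ by Lemma \ref{slopes}, so that \eqref{stat} gives
\begin{equation}\label{light}
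\lambda_k\lesssim\frac bA\max_ig_i\qquad\text{for light }k .
\end{equation}

\medskip
\emph{$(ii)$ The case of bounded $a$.} Here $A\asymp a^2$ and $b=o(a^2)$, while $D_k$ and $\gamma_k$ are of order one and $L_k\lesssim a$. By Lemma \ref{slopes}, $\rho_k\lesssim a^2$ and $g_k\lesssim a^2$ for all $k$, and $g_k\gtrsim a^2$ for heavy $k$. By \eqref{light}, light users have weights $O(b)=o(1)$, so user $1$ is heavy. For $j\neq1$, \eqref{stat} gives $\lambda_j\rho_j\geq g_1b_{1j}$, whence $\lambda_j\gtrsim b_{1j}$. Since the network is balanced and $\lambda_1=1$, we obtain
\[
\lambda_j\gtrsim b_{kj}\qquad\text{for all }k\neq j .
\]
The left side of \eqref{R2bis} is thus $O(\sqrt b/a)=o(1)$. By Lemma \ref{delta}$(ii)$, $\pi_k(\Delta_k(u))\lesssim\sum_jb_{kj}^2u_j^2$. Therefore \eqref{C2} holds with some $\theta_{kj}\lesssim b_{kj}^2/a^2=o(\lambda_j)$, and \eqref{R1} follows.

\medskip
\emph{$(iii)$ The case $a\to\infty$.} Here $A\asymp a$, while $b$, $D_k$ and $\gamma_k$ are $o(\sqrt a)$. Hence
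\[
L_k=\log(a/D_k)+O(1)\asymp\log a .
\]
By \eqref{light} and $g_i\leq L_i$, light users have weights $O(b\log a/a)=o(1)$, and user $1$ is again heavy. As $\rho_k\geq0$ and $a_k/D_k\to\infty$, Lemma \ref{slopes} shows that $p_k\leq2/5$ for all $k$, and then that
\begin{equation}\label{gheavy}
g_k\geq0.6L_k-\log4\qquad\text{for heavy }k .
\end{equation}
Moreover $\rho_j\leq a_jL_j\lesssim a\log a$. The inequality $\lambda_j\rho_j\geq g_1b_{1j}$ now leads to $\lambda_j\gtrsim b_{kj}/a$ for all $k\neq j$. The left side of \eqref{R2bis} is $O(\sqrt{b/a}\,\log a)=o(1)$.

To construct $\theta$, put $t_j=a_j/M_j$ and $\tau_j=a_j\log(1+t_j)$, and note that $\tau_j\gtrsim a$. The assumption $b=o(\sqrt a)$ ensures that, eventually,
\[
\sum_j\frac{b_{kj}}{t_j}=\sum_jb_{kj}p_j+\sum_jb_{kj}\frac{D_j+\gamma_j}{a_j}=D_k-d_k+o(1)\leq D_k .
\]
Let $\omega$ be the constant of Lemma \ref{delta}$(iii)$, and for $j\neq k$ let
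\[
D_{kj}=(1-\omega)\frac{b_{kj}}{t_j}+\frac{\omega D_k}{K}.
\]
Then $\sum_{j\neq k}D_{kj}\leq D_k$, and $(1-\omega)b_{kj}/D_{kj}$ is at most $t_j$ and at most $Kb/(\omega D_k)$. Also $u_j\geq-p_j\geq-1/t_j$ for $u\in\calU$. Parts $(iii)$, $(i)$ and $(iv)$ of Lemma \ref{delta}, in this order, give
\begin{align*}
\delta(D_k+\Delta_k(u),D_k)&\leq1.1\sum_{j\neq k}\delta\big(D_{kj}+(1-\omega)b_{kj}u_j,D_{kj}\big)\\
&\leq1.1\log\Big(1+\frac{Kb}{\omega D_k}\Big)\sum_j\frac{b_{kj}}{\tau_j}\psi_j(u_j).
\end{align*}
Since $\gamma_k\geq B_k$, parts $(ii)$ and $(iv)$ give
\[
\delta(\gamma_k-\Delta_k(u),\gamma_k)\leq\frac{\Delta_k(u)^2}{\gamma_k}\leq\sum_jb_{kj}u_j^2\leq2\sum_j\frac{b_{kj}}{\tau_j}\psi_j(u_j).
\]
Thus \eqref{C2} holds with
\[
\theta_{kj}=\frac{H_kb_{kj}}{\tau_j},\qquad H_k=1.1\log\Big(1+\frac{Kb}{\omega D_k}\Big)+2 .
\]
As $D_k\geq1/\kappa$, we have $b/D_k\lesssim\sqrt{a/D_k}$, and so
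\begin{equation}\label{Hk}
H_k\leq0.55L_k+O(1).
\end{equation}
In particular $\theta_{kj}\lesssim b\log a/a=o(1)$. This gives $\theta_{kj}\leq1$, and also \eqref{R1} for $j=1$.

Now let $j\neq1$. For heavy $k$, \eqref{gheavy} and \eqref{Hk} give $H_k\leq(11/12+o(1))g_k$. For light $k$, we have $\lambda_k=o(1)$, $H_k\lesssim g_1$ and $b_{kj}\leq\kappa b_{1j}$, so that $\lambda_kH_kb_{kj}\leq o(1)\,g_1b_{1j}$. Summing over $k$ and using \eqref{stat},
\begin{equation}\label{load}
\sum_k\lambda_k\theta_{kj}\leq\Big(\frac{11}{12}+o(1)\Big)\lambda_j\frac{\rho_j}{\tau_j}.
\end{equation}
By Lemma \ref{slopes} and the inequality $1+a_j/m_j\leq(1+t_j)M_j/m_j$,
\[
\frac{\rho_j}{\tau_j}\leq1+\frac{\log(1+\gamma_j/m_j)}{\log(1+t_j)} .
\]
The last fraction tends to zero. To see this, note first that $\gamma_j/m_j$ is bounded, because $m_j\geq d_j+b_{j1}/4$ and $B_j\leq K\kappa b_{j1}$. This settles every subsequence along which $t_j\to\infty$. Along a subsequence where $t_j$ is bounded, $m_j=M_j-\gamma_j\gtrsim a$, so $\gamma_j/m_j\to0$, while $t_j\gtrsim1$. Since $11/12<0.92$, \eqref{load} now yields \eqref{R1}.

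\medskip
\emph{$(iv)$ Conclusion.} Properties \eqref{R1} and \eqref{R2} imply \eqref{C1} and \eqref{C3}, with $\Gamma(u)>0$ for $u\neq0$. By Lemma \ref{converse} and \eqref{raise},
\[
\lambda^\circ\cdot R\leq\lambda^\circ\cdot r(p)\ \text{ for }R\in\calC,\qquad
\lambda^\circ\cdot r(q)<\lambda^\circ\cdot r(p)\ \text{ for }q\in[0,1]^K\setminus\{p\}.
\]
Let $\mathcal H$ be the convex hull of $\calR$. Both sets are compact and downward closed in the nonnegative orthant. As $\lambda^\circ\in(0,\infty)^K$ is arbitrary, the first inequality gives $\calC\subset\mathcal H$. The second one shows that each linear form with positive coefficients has a unique maximiser on $\mathcal H$, and that this maximiser belongs to $\calR$.

The theorem of Arrow, Barankin and Blackwell \cite{ABB} states that every Pareto-maximal point of a compact convex subset of $\R^K$ is a limit of maximisers, on this set, of linear forms with positive coefficients. Hence $\calR$ contains all Pareto-maximal points of $\mathcal H$. Every point of $\mathcal H$ lies below one of them, so $\mathcal H=\calR$. With Proposition \ref{inner}, $\calC=\calR$. \qed

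\subsection{Proof of Proposition \ref{sharp}}

Assume that $d=1$, and let $b=3\sqrt a$. The expression \eqref{defr} is strictly concave in $p_k$, and strictly decreasing in $D_k$ when $0<p_k<1$. Therefore $r_1$ has a unique maximiser $p=(p^*,0)$ on $[0,1]^2$. Let $C_1=r_1(p)$, and evaluate $g_1$, $\rho_2$ and $D_2$ at $p$. As $a\to\infty$, the equation $\rho_1=0$ and formula \eqref{rhoint} below give $p^*\to1/e$, and then
\[
g_1\sim(1-1/e)\log a,\qquad D_2\sim b/e,\qquad\rho_2\sim\tfrac12a\log a .
\]
Consider the linear form $\Phi(R)=\rho_2R_1+bg_1R_2$. The function $t\mapsto\Phi(r(p^*,t))$ has derivative zero at $t=0$. Its second derivative there is
\[
\rho_2b^2\Big(\frac{p^*}{1+a}+1-p^*-\frac1{1+ap^*}\Big)-bg_1\frac{a^2}{D_2}
\ \sim\ \Big(1-\frac1e\Big)\Big(\frac92-e\Big)a^2\log a .
\]
Fix $a$ so large that this is positive. There is then $R^\circ\in\calR$ with $c:=\Phi(R^\circ)-\rho_2C_1>0$.

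Suppose that $\calR$ is convex. For each $\varepsilon\in(0,1)$ there is $q=q(\varepsilon)$ such that $r(q)\geq(1-\varepsilon)(C_1,0)+\varepsilon R^\circ$. Hence
\begin{equation}\label{contra}
r_1(q)\geq(1-\varepsilon)C_1,\qquad\Phi(r(q))\geq\rho_2C_1+c\varepsilon .
\end{equation}
As $\varepsilon\to0$, the first inequality forces $q\to p$. Since $r$ is continuously differentiable, $r_1(q_1,0)\leq C_1$ and $r_2(q_1,0)=0$, we have
\[
r_1(q)\leq C_1-(bg_1+o(1))q_2,\qquad r_2(q)=(\rho_2+o(1))q_2 .
\]
It follows that $q_2=O(\varepsilon)$, and then that $\Phi(r(q))\leq\rho_2C_1+o(\varepsilon)$. This contradicts \eqref{contra}. So $\calR$ is not convex, whereas $\calC$ is convex by time sharing. \qed

\section{Key argument for the converses and technical results}\label{Sec:key}

\subsection{A converse by superposition}

\begin{lemma}[Weighted sum rate bound]\label{converse}
Let $p\in[0,1]^K$ be such that all the $D_k$ are positive, let $\lambda\in[0,\infty)^K$, and let $\gamma_k>0$ with $\gamma_k\geq B_k$. Assume that \eqref{stat}--\eqref{C3} hold for some $\theta_{kj}\in[0,1]$ and $w_{kj}\geq0$ vanishing for $j=k$. Then
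\[
\lambda\cdot R\leq\lambda\cdot r(p)\ \text{ for }R\in\calC,\qquad
\lambda\cdot r(p+u)\leq\lambda\cdot r(p)-\Gamma(u)\ \text{ for }u\in\calU .
\]
\end{lemma}

\begin{proof}
For $u\in\calU$ and $X\sim\Ber(p_k+u_k)$, define
\[
\Lambda_k(u)=\E\,\delta(D_k+a_kX,m_k)+\Delta_k(u)\,\E\log\frac{D_k+a_kX}{m_k}.
\]
The two expectations equal $r_k(p)+\rho_ku_k$ and $-g_k+L_ku_k$. By \eqref{stat}, the terms that are linear in $u$ cancel in the weighted sum, and
\begin{equation}\label{linear}
\sum_k\lambda_k\Lambda_k(u)=\lambda\cdot r(p)+\sum_k\lambda_kL_ku_k\Delta_k(u).
\end{equation}
Fix a code of duration $T$. By Fano's inequality, the first assertion will follow from
\begin{equation}\label{goal}
\sum_k\lambda_kI(W_k;Y_k)\leq T\,\lambda\cdot r(p).
\end{equation}

\medskip
\emph{$(i)$ Slotting and side information.} Let $n$ be a large power of two, and cut $[0,T]$ into $n$ slots of length $h=T/n$. Given the messages, draw independent Bernoulli variables $X_{k,i}$, where the mean of $X_{k,i}$ is the average of $x_k$ on slot $i$. Unconditionally, the $K$ sequences $X_k^n=(X_{k,1},\dots,X_{k,n})$ are independent. Write $\mathbf X_i=(X_{1,i},\dots,X_{K,i})$ and $u^i=\E\mathbf X_i-p\in\calU$.

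Given all these variables, draw independent $Z_{k,i}\in\{0,1,2\}$ which take the value
\[
1\ \text{ with probability }h\mu_k(\mathbf X_i),\qquad
2\ \text{ with probability }h\big(\gamma_k-\Delta_k(\mathbf X_i-p)\big).
\]
This is possible for small $h$, because $\gamma_k\geq B_k$. The value $1$ stands for a received photon, and the value $2$ for a point of the side information. The superposition is $S_{k,i}=\mathbf 1\{Z_{k,i}\neq0\}$. Since $\mu_k(x)=D_k+a_kx_k+\Delta_k(x-p)$, its conditional mean is
\begin{equation}\label{super}
h\big(M_k+a_k(X_{k,i}-p_k)\big),
\end{equation}
which involves user $k$ only.

Given the messages, the variables $\mathbf 1\{Z_{k,i}=1\}$, $i\leq n$, are independent. As $\mu_k$ is affine, their means are the integrals of the intensity of $Y_k$ over the slots. Fix a dyadic partition of $[0,T]$. As $n\to\infty$, the sums of these variables over its cells converge in total variation to the counts of $Y_k$ in these cells, for each message vector. Since $W_k$ takes finitely many values, the mutual informations with $W_k$ converge too. Now $I(W_k;Y_k)$ is the supremum of these limits over dyadic partitions, and $W_k\to X_k^n\to Z_k^n$ is a Markov chain. Therefore
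\begin{equation}\label{liminf}
I(W_k;Y_k)\leq\liminf_{n\to\infty}I(X_k^n;Z_k^n).
\end{equation}
Below, the constants in $O(\cdot)$ depend only on the channel, $p$, $\gamma$, $\lambda$ and $T$.

\medskip
\emph{$(ii)$ Decomposition of the mutual information.} For $x\in\{0,1\}$, let $Q_k^x$ be the law on $\{0,1,2\}$ with masses $h(D_k+a_kx)$ at $1$ and $h\gamma_k$ at $2$. Let $Q_k$ be the law with masses $hm_k$ at $1$ and $h\gamma_k$ at $2$. Put
\[
F_k=\E\,\KL\Big(P_{Z_k^n|X_k^n}\,\Big\|\,\bigotimes_{i\leq n}Q_k^{X_{k,i}}\Big),\qquad
E_k=\KL\big(P_{S_k^n}\,\big\|\,\Ber(hM_k)^{\otimes n}\big).
\]
Inserting these reference laws in the definition of mutual information gives
\[
I(X_k^n;Z_k^n)=\sum_i\E\log\frac{Q_k^{X_{k,i}}(Z_{k,i})}{Q_k(Z_{k,i})}+F_k-\KL\big(P_{Z_k^n}\,\|\,Q_k^{\otimes n}\big).
\]
The last divergence is at least $E_k$, by data processing. Given $\mathbf X_i=x$, the $i$th logarithm has mean
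\[
h\mu_k(x)\log\frac{D_k+a_kx_k}{m_k}-ha_k(x_k-p_k)+O(h^2),
\]
that is,
\[
h\,\delta(D_k+a_kx_k,m_k)+h\,\Delta_k(x-p)\log\frac{D_k+a_kx_k}{m_k}+O(h^2).
\]
The coordinates of $\mathbf X_i$ are independent, and $nh^2=Th$. Hence
\begin{equation}\label{decomp}
I(X_k^n;Z_k^n)\leq h\sum_i\Lambda_k(u^i)+F_k-E_k+O(h).
\end{equation}

\medskip
\emph{$(iii)$ Two properties of $E_j$.} For $J\subset\{1,\dots,n\}$, let $e_{j,i}(J)$ be the mean relative entropy, with respect to $\Ber(hM_j)$, of the conditional law of $S_{j,i}$ given $(S_{j,l})_{l\in J,\,l<i}$. By convexity, $e_{j,i}(J)$ is nondecreasing in $J$. By the chain rule, $E_j=\sum_ie_{j,i}(\{1,\dots,n\})$. For laws on a finite set, $\KL(P\|Q)=\sum_z\delta(P(z),Q(z))$ is a sum of nonnegative terms. With \eqref{super}, this gives
\begin{equation}\label{Elower}
E_j\geq\sum_ie_{j,i}(\emptyset)\geq h\sum_i\psi_j(u_j^i).
\end{equation}
Next, let $J$ be a random set, independent of $S_j^n$, which contains each index with probability $\theta$. Averaging over $J$,
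\begin{equation}\label{shearer}
\E\,\KL\big(P_{(S_{j,i})_{i\in J}}\,\big\|\,\Ber(hM_j)^{\otimes J}\big)=\E\sum_{i\in J}e_{j,i}(J)\leq\theta E_j .
\end{equation}

\medskip
\emph{$(iv)$ Comparison of $F_k$ with the $E_j$.} We claim that
\begin{equation}\label{compare}
F_k\leq\sum_j\theta_{kj}E_j-h\sum_i\sum_jw_{kj}(u_j^i)^2+O(h).
\end{equation}
Fix $k$ and condition on $X_k^n=(\xi_1,\dots,\xi_n)$. By \eqref{super}, the pairs $(X_j^n,S_j^n)$, $j\neq k$, are still independent and keep their laws. For $j\neq k$, let $V_{j,i}$ equal $S_{j,i}$ with probability $\theta_{kj}$ and an erasure symbol otherwise, with all erasures drawn independently. Put $V_i=(V_{j,i})_{j\neq k}$. Let $Q'$ be the product law that $V_i$ would have if the $S_{j,i}$ were independent $\Ber(hM_j)$ variables.

For $0\leq i\leq n$, let $G_i$ be the relative entropy of the law of $(V_1,\dots,V_i,Z_{k,i+1},\dots,Z_{k,n})$ with respect to $(Q')^{\otimes i}\otimes\bigotimes_{l>i}Q_k^{\xi_l}$. Then $F_k$ is the average of $G_0$ over $X_k^n$. By independence and \eqref{shearer}, $G_n\leq\sum_j\theta_{kj}E_j$. With $U_i=(V_1,\dots,V_{i-1},Z_{k,i+1},\dots,Z_{k,n})$, the chain rule gives
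\[
G_{i-1}-G_i=\E\Big[\KL\big(P_{Z_{k,i}|U_i}\,\|\,Q_k^{\xi_i}\big)-\KL\big(P_{V_i|U_i}\,\|\,Q'\big)\Big].
\]
Let $v=\E[\mathbf X_i|U_i]-p\in\calU$. The chain $U_i\to\mathbf X_i\to(Z_{k,i},V_i)$ is Markov, and the conditional law of $Z_{k,i}$ is affine in $\mathbf X_i$. The first divergence therefore equals
\[
h\,\delta\big(D_k+a_k\xi_i+\Delta_k(v),D_k+a_k\xi_i\big)+h\,\delta\big(\gamma_k-\Delta_k(v),\gamma_k\big)+O(h^2),
\]
which is at most $h\pi_k(\Delta_k(v))+O(h^2)$ by Lemma \ref{delta}$(i)$. As $Q'$ is a product law, the second divergence is at least the sum of the divergences of the marginals, hence at least $h\sum_j\theta_{kj}\psi_j(v_j)$. Now \eqref{C2}, Jensen's inequality and the equalities $\E v_j=u_j^i$ for $j\neq k$ give
\[
G_{i-1}-G_i\leq-h\sum_jw_{kj}(u_j^i)^2+O(h^2).
\]
Summing over $i$ and averaging over $X_k^n$ proves \eqref{compare}.

\medskip
\emph{$(v)$ Conclusion.} Insert \eqref{compare} in \eqref{decomp}, multiply by $\lambda_k$ and sum over $k$. The coefficient of $E_j$ is $-\sigma_j\leq0$, so \eqref{Elower} can be applied. With \eqref{linear}, we obtain
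\[
\sum_k\lambda_kI(X_k^n;Z_k^n)\leq T\,\lambda\cdot r(p)-h\sum_i\Gamma(u^i)+O(h).
\]
By \eqref{C3} and \eqref{liminf}, this proves \eqref{goal}.

For the second assertion, let $X\sim\Ber(p_k+u_k)$ and $\Delta=\Delta_k(u)$. Expanding the logarithms in \eqref{defr} gives the identity
\[
r_k(p+u)=\Lambda_k(u)+\E\,\delta(D_k+a_kX+\Delta,D_k+a_kX)-\delta(m_k+a_ku_k+\Delta,m_k).
\]
By Lemma \ref{delta}$(i)$, the expectation is at most $\delta(D_k+\Delta,D_k)$, and
\[
\delta(m_k+a_ku_k+\Delta,m_k)\geq\psi_k(u_k)-\delta(\gamma_k-\Delta,\gamma_k).
\]
Thus $r_k(p+u)\leq\Lambda_k(u)+\pi_k(\Delta)-\psi_k(u_k)$. It remains to take the weighted sum and to use \eqref{C2} and \eqref{linear}.
\end{proof}

\subsection{Technical results}

\begin{lemma}[Bounds for the Poisson divergence]\label{delta}
Let $m>0$ and $v\geq-m$.

$(i)$ The function $\delta$ is convex and subadditive: $\delta(y+y',m+m')\leq\delta(y,m)+\delta(y',m')$. In particular, $\delta(y+c,m+c)\leq\delta(y,m)$ for $c\geq0$.

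$(ii)$ One has $v^2/\big(2(m+v^+/3)\big)\leq\delta(m+v,m)\leq v^2/m$. If $v\geq0$, then $\delta(m+v,m)\leq v^2/(2m)$.

$(iii)$ There is an absolute constant $\omega\in(0,1)$ such that $\delta(m+v,m)\leq1.1\,\delta(m+(1-\omega)v,m)$.

$(iv)$ Let $a,M,D>0$ and $b\geq0$, let $t=a/M$ and $s=b/D$, and let $-1/t\leq u\leq1$. Then $\delta(M+au,M)\geq\frac12a\log(1+t)\,u^2$. If moreover $s\leq t$, then
\[
\delta(D+bu,D)\leq\frac{b\log(1+s)}{a\log(1+t)}\,\delta(M+au,M).
\]
\end{lemma}

\begin{proof}
Part $(i)$ is the log-sum inequality. By Taylor's formula,
\[
\delta(m+v,m)=\frac{v^2}{m}f\Big(\frac vm\Big),\qquad f(z)=\int_0^1\frac{1-y}{1+zy}\,dy .
\]
The function $f$ is positive, continuous and nonincreasing on $[-1,\infty)$, with $f(-1)=1$ and $f(0)=1/2$. Jensen's inequality gives $f(z)\geq1/(2(1+z/3))$. This proves $(ii)$. The ratio $f(z)/f((1-\omega)z)$ is at most $1$ for $z\geq0$, and it tends to $1$ uniformly on $[-1,0]$ as $\omega\to0$. This proves $(iii)$.

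For $(iv)$, note that $\delta(M+au,M)=a\int_0^u\log(1+tx)\,dx$, and likewise for $\delta(D+bu,D)$. A concave function that vanishes at $0$ and at $1$ is nonnegative on $[0,1]$ and nonpositive to the left of $0$. Any function with these signs has a nonnegative integral from $0$ to $u$. Applied to $\log(1+tx)-x\log(1+t)$, this gives the first inequality. If $s\leq t$, then $\vartheta=\log(1+s)/\log(1+t)$ lies in $[0,1]$, and $(1+tx)^\vartheta-(1+sx)$ is concave and vanishes at $0$ and $1$. The function $\vartheta\log(1+tx)-\log(1+sx)$ has the same signs, which gives the second inequality.
\end{proof}

\begin{lemma}[Bounds for the derivatives of the rates]\label{slopes}
Fix a user with $D_k>0$, drop the index $k$, and let $s=a/D$.

$(i)$ One has $\rho\leq a\log(1+a/m)\leq aL$. If $p\leq1/4$, then $\rho\geq a^2/(12D+4a)$. If $p\geq1/2$, then $\rho<0$. There is an absolute constant $s_0$ such that $\rho<0$ whenever $p\geq2/5$ and $s\geq s_0$.

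$(ii)$ One has
\[
\frac{p(1-p)s^2}{2(1+s)^2}\leq g\leq\frac{s^2}{8},\qquad
(1-p)L+\log p\leq g\leq(1-p)\log(1+ps)\leq L .
\]
\end{lemma}

\begin{proof}
The derivative of $\delta(y,m)$ in $y$ is $\log(y/m)$, so that
\begin{equation}\label{rhoint}
\frac\rho a=\int_0^1\log\frac{D+ay}{m}\,dy=\int_0^1\log(1+sy)\,dy-\log(1+ps).
\end{equation}
This expression decreases in $p$, and it is at most $\log(1+a/m)$ because $D\leq m$. The logarithm is strictly concave, the function $z\mapsto\log(1+se^z)$ is convex, and $\int_0^1\log y\,dy=-1$. Jensen's inequality therefore gives
\[
\log(1+s/e)\leq\int_0^1\log(1+sy)\,dy<\log(1+s/2).
\]
The upper bound shows that $\rho<0$ for $p\geq1/2$. For $p\leq1/4$, the lower bound and the inequality $\log z\geq1-1/z$ give
\[
\frac\rho a\geq\log\frac{1+s/3}{1+s/4}\geq\frac{s}{12+4s}.
\]
At $p=2/5$, \eqref{rhoint} tends to $\log(5/2)-1<0$ as $s\to\infty$. This proves $(i)$.

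For $(ii)$, observe that $g=\log(1+ps)-p\log(1+s)$ is the gap in Jensen's inequality for the function $y\mapsto\log(1+sy)$ and the law $\Ber(p)$. On $[0,1]$, the second derivative of this function lies between $-s^2$ and $-s^2/(1+s)^2$, which gives the first pair of bounds. The others follow from $p(1+s)\leq1+ps\leq1+s$.
\end{proof}

\end{document}
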